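\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=28mm,bottom=28mm,left=28mm]{geometry}
\usepackage{amsfonts, amsmath, amssymb, hyperref}

\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Uniform generation of finite groups]{Finite groups are uniformly generated by \\ a $\pi$-subgroup and a $\pi'$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strengthening theorems of Aschbacher--Guralnick, Suzuki and Breuer--Guralnick, we prove that for any set of primes $\pi$, every finite group $G$ has a $\pi$-subgroup $P$ and a $\pi'$-subgroup $R$ that generate it with a spectral gap bounded below by an absolute constant. Moreover $G=PRPR\cdots PR$, where the number of factors depends only on $\pi$ and the largest alternating composition factor of $G$ and is optimal up to an absolute constant. We also show that every finite group is invariably generated by two solvable subgroups, again with a uniform gap, and we determine the profinite groups that are products of finitely many prosolvable subgroups.
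\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

A subgroup of $G$ is \emph{intravariant} if its conjugacy class is stable under $\Aut(G)$. Let $\pi$ be a set of primes with complement $\pi'$. Breuer and Guralnick \cite[Thm.~1.1]{BG} proved that each finite group $G$ is generated by an intravariant $\pi$-subgroup $P$ and an intravariant $\pi'$-subgroup $R$. If $G$ is solvable, Hall's theorem gives much more, namely $G=PR$. We show that a uniform version of Hall's theorem holds in all finite groups.

There are two natural measures of how well two subgroups $A$ and $B$ generate $G$. One is the least $m$ with $G=(AB)^m=ABAB\cdots AB$. For the other, let $V$ be a finite dimensional unitary representation of $G$, let $e_A$ be the orthogonal projection onto the fixed space $V^A$, and put
\[
\sigma_V(A,B)=(1-\|e_Ae_B\|^2)^{1/2}.
\]
This is the sine of the angle between $V^A$ and $V^B$. We call $(A,B)$ an \emph{$\eps$-pair} in $G$ if $\sigma_V(A,B)\ge\eps$ for every nontrivial irreducible $V$. Thus $G=\langle A,B\rangle$ exactly when this holds for some $\eps>0$, and $G=AB$ exactly when it holds for $\eps=1$. A uniform $\eps$ says that the coset graphs on $G/A\sqcup G/B$ are expanders.

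By symmetry we assume that $2\in\pi$. We also assume that $\pi'$ is nonempty, and we let $r$ be its least member. Let $\alpha(G)$ be the largest $n\ge5$ such that $\alt_n$ is a composition factor of $G$, with $\alpha(G)=4$ if there is none. Logarithms are to the base $2$. Put
\[
\lambda_\pi(G)=\max\{1,\ \log\alpha(G)/\log r\}.
\]

Our main result is as follows.

\begin{thm} \label{t:main1}
There are absolute constants $c$ and $\eps>0$ such that, for every $\pi$, every finite group $G$ has an intravariant $\pi$-subgroup $P$ and an intravariant $\pi'$-subgroup $R$ for which
\begin{enumerate}
\item $(P,R)$ is an $\eps$-pair in $G$, and
\item $G=(PR)^m$ for some $m\le c\,\lambda_\pi(G)$.
\end{enumerate}
Conversely, if $G$ is a product of $t\ge1$ subgroups, each a $\pi$-group or a $\pi'$-group, then $t\ge\lambda_\pi(G)/3$.
\end{thm}

So nothing about $G$ affects the gap, and only large alternating composition factors affect the order of magnitude of $m$. Taking $\pi=\{2\}$ and enlarging $P$, we obtain:

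\begin{cor} \label{c:two}
Every finite group $G$ has a Sylow $2$-subgroup $P$ and an intravariant subgroup $R$ of odd order such that $(P,R)$ is an $\eps$-pair and $G=(PR)^m$ with $m\le c\log\alpha(G)$.
\end{cor}

Aschbacher and Guralnick \cite[Thm.~A]{AG} showed that two conjugate solvable subgroups suffice to generate any finite group, and Suzuki \cite{Su} made them intravariant. Garonzi, Levy, Mar\'oti and Simion \cite{GLMS1} asked how many conjugates of a solvable subgroup are needed to write $G$ as a product. Their bound grows with the nonsolvable length of $G$. We remove this dependence and find the correct order of magnitude. Throughout, the Tits group is counted among the sporadic groups, and $c$ and $\eps$ denote suitable absolute constants.

\begin{thm} \label{t:main2}
Every finite group $G$ has an intravariant solvable subgroup $A$ and an element $x$ such that $(A,A^x)$ is an $\eps$-pair and $G=(AA^x)^m$ with $m\le c\log\alpha(G)$. If all nonabelian composition factors of $G$ are of Lie type, we can arrange that $G=AA^xA$. Conversely, if $G$ is a product of $t\ge1$ solvable subgroups, then $t\ge\frac14\log\alpha(G)$.
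\end{thm}

If the two solvable subgroups are not required to be conjugate, then their relative position can be made irrelevant.

\begin{thm} \label{t:main3}
Every finite group $G$ has intravariant solvable subgroups $A$ and $B$ such that $(A,B^g)$ is an $\eps$-pair for all $g\in G$. In particular, $G$ is invariably generated by two solvable subgroups.
\end{thm}

Solvable cannot be replaced by nilpotent in these results, by Cossey and Hawkes \cite{CH}. For simple groups there is much earlier work of this kind: on bounded products of Sylow subgroups \cite{LP,GLMS2}, on expansion \cite{Ka,KLN}, and on invariable generation by Sylow subgroups \cite{DL,GSW}. We use several of these results. As far as we know, the theorems above are the first uniform statements of this type for arbitrary finite groups.

Since the bounds are uniform, they pass to profinite groups. For profinite $G$, let $\alpha(G)$ be the supremum of $\alpha$ over the finite continuous quotients of $G$.

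\begin{cor} \label{c:pro}
Let $G$ be a profinite group. Then $G$ has a closed pro-$\pi$ subgroup and a closed pro-$\pi'$ subgroup whose images form an $\eps$-pair in every finite continuous quotient. Furthermore, the following are equivalent.
\begin{enumerate}
\item $\alpha(G)$ is finite.
\item $G$ is generated as an abstract group by a closed pro-$\pi$ subgroup and a closed pro-$\pi'$ subgroup.
\item $G$ is a product of finitely many conjugates of a closed prosolvable subgroup.
\item $G$ is generated as an abstract group by finitely many closed prosolvable subgroups.
\end{enumerate}
\end{cor}

For example, the free profinite group of countably infinite rank is the free product of a pro-$\pi$ group and a pro-$\pi'$ group \cite[Thm.~1.3]{BG}, but no such pair of subgroups generates it abstractly.

The proofs have two parts. As in \cite{AG,Su,BG}, we lift subgroups through one characteristic factor at a time. Done in the usual way, each lift lengthens the product. Instead we fix the shape of the product in advance, and show that at each stage one of its segments is already a union of cosets of the new factor. This requires covering theorems for simple groups that remain true when every term of the product is twisted by an automorphism. These form the other part, and they depend on the classification of finite simple groups.

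Simple groups are treated in Section \ref{s:simple} and lifting in Section \ref{s:lift}. The three theorems are proved in Sections \ref{s:main1}, \ref{s:main2} and \ref{s:main3}, and we end with Corollary \ref{c:pro}.

\section{Simple Groups} \label{s:simple}

By \emph{bounded} we mean bounded by an absolute constant. When two subgroups $A$ and $B$ are under discussion, an element is \emph{short} if it lies in $(AB)^t$ with $t$ bounded. We write $D^{\times k}$ for a direct power.

Note that $\sigma_V(A,B)$ is symmetric in $A$ and $B$ and does not decrease when they are enlarged. Its value on a direct sum is the minimum of its values on the summands.

\begin{lem} \label{l:angle}
Let $A,B\le G$ and $\sigma=\sigma_V(A,B)$.
\begin{enumerate}
\item If $\sigma<1$, there is a unit vector $v\in V^B$ at distance $\sigma$ from $V^A$, and each element of $(AB)^t$ moves $v$ by at most $2t\sigma$.
\item If $N\le G$, $V^N=0$ and $N\subseteq(AB)^t$, then $\sigma\ge1/(2t)$.
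\item If $x\in B$, then $\sigma_V(A,A^x)\le2\sigma$.
\item If $(D_j,E_j)$ is an $\eps$-pair in $T_j$ for each $j$, then $(\prod D_j,\prod E_j)$ is an $\eps$-pair in $\prod T_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose the unit vector $v\in V^B$ so that $\|e_Av\|$ is maximal. Elements of $B$ fix $v$ and elements of $A$ move it by at most $2\sigma$. Part (2) follows, because the average of the $N$-orbit of $v$ is $0$. In (3) we may assume that $\sigma<1/2$. As $x$ fixes $v$, this vector makes the same angle $\arcsin\sigma$ with $V^A$ and with $V^{A^x}$. So the angle between these spaces is at most $2\arcsin\sigma$. Finally, an irreducible representation of $\prod T_j$ is a tensor product, and $\|e_De_E\|$ is the product of the corresponding norms on the factors.
\end{proof}

We begin with alternating groups. We need three facts.

First, Kassabov \cite{Ka} proved that there are absolute constants $L$ and $\kappa>0$ such that every alternating group has a generating set of size at most $L$ with Kazhdan constant at least $\kappa$. It follows that if these generators move a vector by at most $\beta$, then every element of the group moves it by at most $2\beta/\kappa$.

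Second, let $K_X$ and $K_Y$ be the groups of permutations of $X\times Y$ that change only the first, respectively the second, coordinate. Then $\sym(X\times Y)=K_XK_YK_X$. This consequence of K\"onig's theorem underlies the Bene\v{s} network \cite{Be}; see also \cite{Ab,GLMS1}.

Third, every permutation is a product of two elements of order at most $2$. Hence, if $\Omega$ is partitioned into two or more cells $C_i$, then
\begin{equation} \label{e:cells}
\sym(\Omega)=\Big(\prod_{i<j}\sym(C_i\cup C_j)\Big)^2 .
\end{equation}

\begin{prop} \label{p:alt}
There are absolute constants $n_0\ge7$, $c_1$ and $\eps_1>0$ with the following property. Let $n\ge n_0$ and let $r\le n$ be an odd prime. Then $\sym_n$ has a subgroup $H$ whose order is divisible only by primes less than $r$, an element $z$ of order $r$, and a transposition $\tau\in H\cap H^z$, such that $D=H\cap\alt_n$ satisfies
\begin{enumerate}
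\item $\alt_n=(DD^z)^m$ for all $m\ge c_1\log n/\log r$, and
\item $(D,D^z)$ is an $\eps_1$-pair in $\alt_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $t=2L+60$, let $M$ be the least power of $2$ with $M\ge12t+18$, and let $n_0=M^2$. Set $a=\lfloor n/M\rfloor$. Divide the points into slices $\Omega_i=\{i\}\times\{1,\dots,a\}$, for $i\in\mathbb{Z}/M$, and a remainder $\Omega_\infty$ with fewer than $M\le a$ points. Let $\psi$ send $(i,j)$ to $(i+1,j)$ and fix $\Omega_\infty$ pointwise.

Choose $\Lambda\subseteq\Omega_0$ of size $2^d>a/2$ and identify it with $\mathbb{F}_2^d$. Let $u=\min\{d,\lfloor\log(r-1)\rfloor\}$ and let $K$ be the group of permutations of $\Lambda$ that change only the first $u$ coordinates. This is a direct power of $\sym_{2^u}$. So all prime divisors of the order of $H=\langle K,\psi\rangle\cong K\wr C_M$ are less than $r$.

Partition $\Delta=\Omega_0\cup\Omega_1$ into $8$ cells, each of size at most $2^{d-1}$. Consider the following permutations supported on $\Delta$:
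\begin{itemize}
\item Kassabov's generators of $\alt(\Lambda)$;
\item the permutation $\rho$ of $\Lambda$ that shifts the coordinates cyclically by $u$ places;
\item the involution $\iota$ that interchanges $(0,j)$ and $(1,j)$ for all $j$;
\item for each of the $28$ pairs of cells, a permutation carrying their union into $\Lambda$.
\end{itemize}
There are $y_1,\dots,y_t\in\sym(\Delta)$ of order at most $2$ such that each permutation on the list is a product of two of them. Let $\omega$ be an element of order at most $2$ that interchanges $\Omega_\infty$ with a subset of $\Omega_{2t+2}$ and fixes all other points. Let $\tau\in H$ be a transposition inside $\Omega_{2t+3}$. The elements $y_i^{\psi^{2i}}$, $\omega$ and $\tau$ have disjoint supports. Their product $y$ is an involution moving at most $(2t+3)a\le n/6$ points.

Each slice supports more than $a/4$ disjoint transpositions of $H$, and at least $2(2t+3)$ slices have index between $2t+4$ and $M-1$. So there is a set $\Gamma$, disjoint from the support of $y$, and a bijection from $\Gamma$ to that support which carries certain transpositions of $H$ onto the transpositions of $y$. A product of $\lfloor n/r\rfloor$ disjoint $r$-cycles admits $\lfloor n/r\rfloor(r-1)/2\ge n/6$ disjoint pairs consisting of a point and its image. Hence some element $z$ of this cycle type extends our bijection. Then $H^z$ contains every transposition of $y$. Thus $\tau,\omega\in H^z$, and all the permutations on the list are short with respect to $H$ and $H^z$.

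We claim that $\sym_n$ is a product of a bounded number of factors, each equal to $H$, $H^z$ or $\sym(\Lambda)$. For $\sym(\Delta)$, containment in such a product follows from \eqref{e:cells} applied to the $8$ cells. Now $\iota$ and $\psi$ generate the symmetric group on the $M$ slices, so the union of any two slices is carried into $\Delta$ by a short element. The same is true of $\Omega_i\cup\Omega_\infty$: first move $\Omega_i$ to $\Omega_0$, and then apply $\omega$. The claim follows from \eqref{e:cells} applied to the slices and $\Omega_\infty$.

Let $f=\lceil d/u\rceil\le3\log n/\log r$. Applying the second fact above repeatedly, we get
\[
\sym(\Lambda)=K\,K^{\rho}\cdots K^{\rho^{f-1}}\cdots K^{\rho}\,K .
\]
After cancellation this is a product of fewer than $4f$ factors $K$ and $\rho^{\pm1}$. So $\sym_n=(HH^z)^m$ for all $m\ge c_1\log n/\log r$, for a suitable $c_1$. We have $H=D\langle\tau\rangle$ and $H^z=D^z\langle\tau\rangle$, and $\tau$ normalizes $D$, $D^z$ and $\alt(\Lambda)$. Collecting the occurrences of $\tau$ on the right gives (1).

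The same collection shows that Kassabov's generators are short with respect to $D$ and $D^z$. As $\sym(\Lambda)\subseteq\alt(\Lambda)H$, it also shows that $\alt_n$ is a bounded product of copies of $D$, $D^z$ and $\alt(\Lambda)$. Let $V$ be a nontrivial irreducible representation of $\alt_n$ with $\sigma=\sigma_V(D,D^z)<1$, and take $v$ as in Lemma \ref{l:angle}(1). By Kassabov's theorem, each element of $\alt(\Lambda)$ moves $v$ by at most a bounded multiple of $\sigma$. Hence so does each element of $\alt_n$. The orbit of $v$ has average $0$, and (2) follows.
\end{proof}

For the sporadic groups and the small alternating groups, a crude argument is enough. By Burness and Guralnick \cite[Cor.~2]{BuG}, if $T$ is a nonabelian finite simple group and $q$ is any prime dividing $|T|$, then $T$ is generated by a Sylow $2$-subgroup and a Sylow $q$-subgroup. We combine this with the following remark.

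\begin{lem} \label{l:small}
If $F_1,\dots,F_t$ are subgroups of $T$ with $t\ge|T|$ and $\langle F_i,F_{i+1}\rangle=T$ for all $i$, then $F_1\cdots F_t=T$.
\end{lem}

\begin{proof}
If $X=F_1\cdots F_i$ satisfies $XF_{i+1}=X$, then $X$ is invariant under right multiplication by $T$. So the partial products grow strictly until they reach $T$.
\end{proof}

Now let $T$ be a simple group of Lie type in characteristic $p$. We identify the chambers of its building with its Sylow $p$-subgroups and refer to \cite{AB} for the basic facts. Let $W$ be the Weyl group, with simple reflections $S$, length function $\ell$, longest element $w_0$ and Coxeter number $h$. Let $\delta$ be the $W$-valued distance. The group $\Aut(T)$ acts on the chambers and preserves $\delta$ up to a symmetry of the Coxeter diagram. Any two chambers have a common opposite. For $\gamma\in\Aut(T)$, put
\[
\disp(\gamma)=\max_U\ \ell(\delta(U,U^\gamma)).
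\]
This is a class function, and it is subadditive and invariant under inversion.

For $J\subseteq S$, let $w_J$ be the longest element of $W_J$ and let $h_J$ be the largest Coxeter number of a component of $J$, with $h_\emptyset=0$. The list of irreducible finite Coxeter groups shows that, for the groups $W$ that occur,
\begin{equation} \label{e:cox}
\ell(w_0)\ge h^2/8\qquad\text{and}\qquad \ell(w_Jw_0)\le h(h-h_J).
\end{equation}
For the second inequality, note that $\ell(w_0)=h|S|/2$. In types $A$, $B$ and $D$ this equals $h(h-1)/2$, $h^2/4$ and $h(h+2)/4$ respectively. In the other types $h-h_J\ge|S|/2$ for all $J\ne S$.

The next lemma is close to results in \cite{AB2,PV}. We include a proof that covers all fields.

\begin{lem} \label{l:max}
Let $\gamma\in\Aut(T)$ and suppose that $v=\delta(U,U^\gamma)$ has length $\disp(\gamma)$. Then $v=w_Jw_0$ for some $J\subseteq S$.
\end{lem}

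\begin{proof}
Let $J=\{s\in S:\ell(sv)>\ell(v)\}$. Take $s\in J$ and let $s'$ be its image under $\gamma$. By thickness, the $s$-panel of $U$ contains two further chambers $U_1$ and $U_2$, and $\delta(U_i,U^\gamma)=sv$. The chamber $U_i^\gamma$ lies in the $s'$-panel $\Pi$ of $U^\gamma$. By maximality, $\delta(U_i,U_i^\gamma)=svs'$ and $\ell(svs')=\ell(v)$. So $U_i^\gamma$ is the unique chamber of $\Pi$ nearest to $U_i$.

If $\ell(vs')<\ell(v)$, then the chamber of $\Pi$ nearest to $U$ is within distance $\ell(v)$ of both $U_i$. It would then equal both $U_1^\gamma$ and $U_2^\gamma$, which is absurd. Hence $\ell(vs')>\ell(v)$, and the exchange condition gives $sv=vs'$.

Thus $v^{-1}$ maps the simple roots of $J$ to a set $J'$ of simple roots. In particular, $v^{-1}w_J$ makes each simple root of $J$ negative. If $\beta$ is a simple root outside $J$, then $v^{-1}\beta$ is negative and does not lie in the span of $J'$. Since $v^{-1}w_J\beta$ differs from $v^{-1}\beta$ by an element of that span, it is negative too. Therefore $v^{-1}w_J=w_0$.
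\end{proof}

\begin{lem} \label{l:move}
There is an absolute constant $\theta>0$ such that, for every prime $q\ne p$ dividing $|T|$, some $q$-element $z\in T$ has $\disp(z)\ge\theta\,\ell(w_0)$.
\end{lem}

\begin{proof}
If the rank is bounded, any $z\ne1$ will do. So let $T$ be classical, with natural module $V$ of large dimension $n$. (We regard odd dimensional orthogonal groups in characteristic $2$ as symplectic groups.) Let $g$ be a noncentral $q$-element of the corresponding quasisimple matrix group. Let $\nu$ be the codimension of its largest eigenspace over the algebraic closure.

Suppose that $\nu<n/8$. Then this eigenspace is defined over the ground field, and it is nondegenerate if there is a form. The other eigenspaces span a complement $V_0$. Put $j=\lfloor n/(4\nu)\rfloor$. By Witt's theorem, $g$ has $j$ conjugates in the full isometry group that commute because their subspaces $V_0$ are independent, mutually orthogonal, and each contained in the large eigenspaces of the others. Their product is a $q$-element of the quasisimple group with an eigenspace of codimension $j\nu\in[n/8,n/4]$. So we may assume that $\nu\ge n/8$.

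The centralizer of $g$ in the algebraic group now has dimension at most $7/8+o(1)$ times that of the group. Hence the class $C$ of its image $z\in T$ has size at least $|T|^{1/10}$. Liebeck and Shalev \cite[Thm.~1.1]{LS} proved that $C^t=T$ once $t$ exceeds an absolute constant times $\log|T|/\log|C|$. So $C^t=T$ with $t$ bounded. Some element of $T$ has displacement $\ell(w_0)$, whence $\disp(z)\ge\ell(w_0)/t$.
\end{proof}

Call two chambers \emph{far} if their distance is $w_Jw_0$ for some $J$ with $h-h_J\ge\theta h/16$. This relation is symmetric and invariant under $\Aut(T)$, and opposite chambers are far.

\begin{prop} \label{p:far}
Let $Z$ be a nontrivial Sylow $q$-subgroup of $T$ with $q\ne p$, and let $\gamma\in\Aut(T)$. Then there are $z\in Z$ and a chamber $U$ such that $U$ and $U^{z\gamma}$ are far.
\end{prop}

\begin{proof}
Take $z_0\in Z$ as in Lemma \ref{l:move}. By subadditivity, one of $\gamma$ and $z_0\gamma$ has displacement at least $\theta\ell(w_0)/2$. Now apply Lemma \ref{l:max} and \eqref{e:cox}.
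\end{proof}

Let $B=N_T(U)$ be a Borel subgroup. The multiplication rule for Bruhat cells has the following standard consequence. If $g_i\in Bv_iB$ and $w_0=v_1'\cdots v_t'$ with $v_i'\le v_i$ in the Bruhat order, then
\begin{equation} \label{e:bruhat}
Ug_1Ug_2\cdots Ug_tB=Bv_1B\cdots Bv_tB\supseteq Bw_0B .
\end{equation}
We also use the theorem \cite{GLMS2} that $T=UU^-UU^-$ whenever $U$ and $U^-$ are opposite.

\begin{prop} \label{p:lie}
There is an absolute constant $t_0$ such that $U_1U_2\cdots U_{t_0}=T$ whenever $U_1,\dots,U_{t_0}$ are Sylow $p$-subgroups of $T$ with consecutive terms far.
\end{prop}

\begin{proof}
Split $S$ into two sets of commuting reflections, with products $c_+$ and $c_-$. The alternating product of $h$ factors $c_\pm$, starting with either sign, is a reduced expression for $w_0$ \cite[V, \S6, Ex.~2]{Bo}. Let $a$ be an alternating product of $j\le h-h_J$ factors. Then $aw_0$ is an alternating product of $h-j\ge h_J$ factors. Applying the same fact to the components of $J$, we see that it contains $w_J$ as a subword. Thus $aw_0\ge w_J$, that is, $a\le w_Jw_0$.

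Let $t=\lceil16/\theta\rceil$ and let $U_0,\dots,U_t$ be chambers with consecutive terms far. Cutting the expression for $w_0$ into $t$ suitable pieces, we get $w_0=v_1'\cdots v_t'$ with $v_i'\le\delta(U_{i-1},U_i)$. Write $U_i=x_iU_0x_i^{-1}$ with $x_0=1$, and apply \eqref{e:bruhat} to $g_i=x_{i-1}^{-1}x_i$. We find that $U_0\cdots U_t$ contains an element $g$ such that $gU_tg^{-1}$ is opposite $U_0$. It then contains $U_0gU_t$.

Doing this three times, we see that a product of $t_0=3t+1$ terms contains a translate of a set $Q_0Q_1Q_2Q_3$, where the $Q_i$ are chambers with consecutive terms opposite. Now $Q_2=Q_0^u$ and $Q_3=Q_1^{u'}$ for some $u\in Q_1$ and $u'\in Q_2$. So $Q_0Q_1Q_2Q_3=Q_0Q_1Q_0Q_1u'=T$.
\end{proof}

\section{Lifting Results} \label{s:lift}

The first lemma repackages results of \cite{BG}.

\begin{lem} \label{l:lift}
Let $N$ be characteristic in $G$, let $X/N$ be intravariant in $G/N$, and let $Q$ be intravariant in $N$. If $X/N$ and $Q$ are $\pi$-groups, then $G$ has an intravariant $\pi$-subgroup $A$ with $AN=X$ and $Q\trianglelefteq A$. The same holds with ``$\pi'$'' or ``solvable'' in place of ``$\pi$''.
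\end{lem}

\begin{proof}
The Frattini argument shows that $X=N\,N_X(Q)$. An automorphism of $G$ can be adjusted by inner ones to fix first $X$ and then $Q$, so $N_X(Q)$ is intravariant in $G$. By \cite[Lemmas 3.2 and 3.3]{BG}, a finite group mapping onto a $\pi$-group (or a solvable group) has an intravariant $\pi$-subgroup (or solvable subgroup) which still maps onto it and contains the largest normal such subgroup. Apply this to $N_X(Q)\to X/N$.
\end{proof}

In the rest of this section $N=T_1\times\dots\times T_k$ is characteristic in $G$, and each $T_j$ is isomorphic to the nonabelian simple group $T$.

\begin{lem} \label{l:cosets}
Let $\sim$ be a symmetric $\Aut(T)$-invariant relation on subgroups of $T$ such that $F_1\cdots F_t=T$ whenever $F_1\sim\dots\sim F_t$. Let $D=\prod D_j$ and $E=\prod E_j$, where $D_j,E_j\le T_j$ and $D_j\sim E_j$ for all $j$. If $A,B\le G$ with $D\trianglelefteq A$ and $E\trianglelefteq B$, then any product $ABAB\cdots$ with at least $t$ factors is a union of cosets of $N$.
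\end{lem}

\begin{proof}
We may assume that there are exactly $t$ factors. Let $g=g_1\cdots g_t$, with the $g_i$ taken alternately from $A$ and $B$. Let $Q_i$ be $D$ or $E$ accordingly. Put $x_i=g_1\cdots g_i$ and $F_i=x_iQ_ix_i^{-1}$. The product contains
\[
g_1Q_1\cdots g_tQ_t=F_1\cdots F_t\,g .
\]
As $g_{i+1}$ normalizes $Q_{i+1}$, the pair $(F_i,F_{i+1})$ is the conjugate of $(Q_i,Q_{i+1})$ by $x_i$. So $F_i\cap T_j\sim F_{i+1}\cap T_j$ for all $i$ and $j$. Each $F_i$ is the direct product of its intersections with the $T_j$, and therefore $F_1\cdots F_t=N$.
\end{proof}

\begin{lem} \label{l:position}
Let $T$ be of Lie type in characteristic $p$, let $Z$ be a nontrivial Sylow $q$-subgroup of $N$ with $q\ne p$, and let $x_0\in G$. Then there are $x\in Zx_0$ and a Sylow $p$-subgroup $U$ of $N$ such that $U\cap T_j$ and $U^x\cap T_j$ are far for all $j$.
\end{lem}

\begin{proof}
The cycles of $x_0$ on the factors can be treated independently. On a factor normalized by $x_0$, use Proposition \ref{p:far}. On a cycle $T_1,\dots,T_l$ with $l\ge2$, leave $x_0$ unchanged and choose $U_1$ arbitrarily. For $1<j<l$, choose $U_j$ opposite $U_{j-1}^{x_0}$. Finally choose $U_l$ opposite both $U_{l-1}^{x_0}$ and $U_1^{x_0^{-1}}$.
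\end{proof}

\begin{lem} \label{l:altlift}
Let $T=\alt_n$ and let $r,H,D,z,\tau$ be as in Proposition \ref{p:alt}. Identify $N$ with $\alt_n^{\times k}$, and let $\phi:G\to\Aut(N)=\sym_n\wr\sym_k$ be the conjugation action. Let $X/N$ be intravariant in $G/N$, and put $A=X\cap\phi^{-1}(H\wr\sym_k)$.
\begin{enumerate}
\item $A$ is intravariant in $G$, $AN=X$ and $A\cap N=D^{\times k}$.
\item Let $\phi(x)\in(H\wr\sym_k)(z,\dots,z)$. Then $(AA^x)^m$ is a union of cosets of $N$ for all $m\ge c_1\log n/\log r$, and $\sigma_V(A,A^x)\ge\eps_1$ whenever $V^N=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H$ contains a transposition, $\Aut(N)=(H\wr\sym_k)\phi(N)$. This gives the two equalities in (1). It also shows that an automorphism of $G$ fixing $X$ can be adjusted by an element of $N$ so that it acts on $N$ as an element of $H\wr\sym_k$. It then fixes $A$.

For (2), put $D_1=D^{\times k}$ and $D_2=(D^z)^{\times k}$. Then $D_2\le A^x$ and $\phi(A^x)\le H^z\wr\sym_k$. The group $C=\langle\tau\rangle\wr\sym_k$ normalizes $D_1$ and $D_2$, and we have $H\wr\sym_k=CD_1$ and $H^z\wr\sym_k=CD_2$. So any coset of $N$ that meets $(AA^x)^m$ contains an element $g=a_1b_1\cdots a_mb_m$ with $a_i\in A$, $b_i\in A^x$ and $\phi(a_i),\phi(b_i)\in C$. Then $(AA^x)^m$ contains
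\[
a_1D_1b_1D_2\cdots a_mD_1b_mD_2=g(D_1D_2)^m=gN .
\]
The last assertion follows from Proposition \ref{p:alt}(2) and Lemma \ref{l:angle}(4).
\end{proof}

\section{Proof of Theorem \ref{t:main1}} \label{s:main1}

Let $c_0$ be a large and $\eps$ a small absolute constant. We prove the following by induction on $|G|$. If $m\ge c_0\lambda_\pi(G)$, then there is an $\eps$-pair $(P,R)$, consisting of an intravariant $\pi$-subgroup and an intravariant $\pi'$-subgroup, and there are elements $x\in R$ and $y\in P$, such that
\begin{equation} \label{e:word}
G=(PR)^m\,(PP^x)^m\,(RR^y)^m .
\end{equation}
The right side lies in $(PR)^{5m+1}$, so this gives (1) and (2).

Let $N$ be a minimal characteristic subgroup of $G\ne1$. It is a direct power of a simple group $T$. Since $\lambda_\pi(G/N)\le\lambda_\pi(G)$, we have data $X/N$, $Y/N$, $\bar x$, $\bar y$ for $G/N$ with the same $m$. It is enough to lift them to $P,R,x,y$ of the required kind in such a way that
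\begin{enumerate}
\item[(a)] one of the three factors in \eqref{e:word} is a union of cosets of $N$, and
\item[(b)] $\sigma_V(P,R)\ge\eps$ whenever $V^N=0$.
\end{enumerate}
Indeed, the right side of \eqref{e:word} is then a union of cosets of $N$ that maps onto $G/N$. Moreover, an irreducible representation of $G$ either factors through $G/N$ or has $V^N=0$.

If (a) holds with a bounded exponent in place of $m$, then that factor contains $N$, and (b) follows from Lemma \ref{l:angle}(2) and (3). This will be the case in Steps 1, 2 and 4. \\

\noindent Step 1. $N$ is a $\pi$-group or a $\pi'$-group. \\

In the first case take $P=X$, and obtain $R$ from Lemma \ref{l:lift} with $Q=1$. The second case is symmetric. Lift $\bar x$ and $\bar y$ arbitrarily to $R$ and $P$. Then $PR$ is a union of cosets of $N$.

From now on $T$ is nonabelian, and its order is divisible by primes in both $\pi$ and $\pi'$. \\

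\noindent Step 2. $T$ is of Lie type in characteristic $p$. \\

Suppose that $p\in\pi$. Choose $q\in\pi'$ dividing $|T|$ and a Sylow $q$-subgroup $Z$ of $N$. Lemma \ref{l:lift} gives $R$ with $RN=Y$ and $Z\trianglelefteq R$. Let $x_0\in R$ lift $\bar x$, and take $x\in Zx_0\subseteq R$ and $U$ as in Lemma \ref{l:position}. Lemma \ref{l:lift} now gives $P$ with $PN=X$ and $U\trianglelefteq P$. Let $y\in P$ be any lift of $\bar y$. By Proposition \ref{p:lie} and Lemma \ref{l:cosets}, $(PP^x)^{t_0}$ is a union of cosets of $N$.

If $p\in\pi'$, interchange the roles of $(P,x)$ and $(R,y)$, and use the third factor in \eqref{e:word}. \\

\noindent Step 3. $T=\alt_n$ with $n\ge n_0$. \\

Here $r\le n\le\alpha(G)$. Use the notation of Lemma \ref{l:altlift}, noting that $H$ is a $\pi$-group. The image of $\phi(Y)$ in $C_2\wr\sym_k$ has odd order, so by the Schur--Zassenhaus theorem it is conjugate into $\sym_k$. We may therefore choose the identification of $N$ with $\alt_n^{\times k}$ so that $\phi(Y)=\alt_n\wr\Sigma$ with $\Sigma\le\sym_k$. Put
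\[
P=X\cap\phi^{-1}(H\wr\sym_k),\qquad R=Y\cap\phi^{-1}(\langle z\rangle\wr\Sigma).
\]
By Lemma \ref{l:altlift}(1), $P$ is an intravariant $\pi$-subgroup with $PN=X$. Also $RN=Y$ and $R\cap N=\langle z\rangle^{\times k}$, so $R$ is a $\pi'$-group.

We check that $R$ is intravariant. Some odd permutation $\nu$ normalizes $\langle z\rangle$: take an $(r-1)$-cycle if $z$ is an $r$-cycle, and otherwise interchange two of the $r$-cycles of $z$. After adjustment by inner automorphisms, a given automorphism of $G$ fixes $Y$ and acts on $N$ as $(b_1,\dots,b_k)\xi$, with $b_j\in\{1,\nu\}$ and $\xi\in\sym_k$. This element normalizes $\alt_n\wr\Sigma$. Hence $\xi$ normalizes $\Sigma$, and $b_j$ is constant on the orbits of $\Sigma$. So the element normalizes $\langle z\rangle\wr\Sigma$, and the automorphism fixes $R$.

Choose the lift $x\in R$ of $\bar x$ with $\phi(x)\in\Sigma\,(z,\dots,z)$, and let $y\in P$ be any lift of $\bar y$. Lemma \ref{l:altlift}(2) gives (a) for the second factor. Together with Lemma \ref{l:angle}(3), it also gives (b). \\

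\noindent Step 4. The remaining cases. \\

Now $|T|$ is bounded. Choose $q\in\pi'$ dividing $|T|$. By \cite[Cor.~2]{BuG}, $N$ has a Sylow $2$-subgroup $D$ and a Sylow $q$-subgroup $E$ whose intersections with each simple factor generate that factor. Lemma \ref{l:lift} gives lifts $P$ and $R$ with $D\trianglelefteq P$ and $E\trianglelefteq R$. Lift $\bar x$ and $\bar y$ arbitrarily to $R$ and $P$. By Lemmas \ref{l:small} and \ref{l:cosets}, $(PR)^{|T|}$ is a union of cosets of $N$. This completes the induction. \\

The converse rests on the next lemma.

\begin{lem} \label{l:lower}
Let $d\ge4$ and $t\ge1$. Suppose that $G=A_1\cdots A_t$, where no subgroup $A_i$ has a section $\alt_j$ with $j>d$. Then $t\ge\log\alpha(G)/(2\log d)$.
\end{lem}

\begin{proof}
We may assume that $n=\alpha(G)\ge7$. The action of $G$ on a chief factor $\alt_n^{\times k}$ gives a permutation representation of degree $nk$, whose image has order at least $(n!/2)^k\ge n^{nk/2}$. By Mar\'oti \cite[Cor.~1.5]{Ma}, a permutation group of degree $l$ with no composition factor $\alt_j$, $j>d$, has order at most $d!^{(l-1)/(d-1)}\le d^{\,l}$. So $n^{nk/2}\le d^{\,nkt}$.
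\end{proof}

A $\pi$-group has no section $\alt_j$ with $j\ge r$, and a $\pi'$-group has odd order. So we can take $d=\max\{4,r-1\}$. Then $2\log d\le3\log r$, and Theorem \ref{t:main1} is proved.

\section{Conjugate solvable subgroups} \label{s:main2}

We now prove Theorem \ref{t:main2}. The lower bound is the case $d=4$ of Lemma \ref{l:lower}.

For the rest we use the same induction. Fix $m\ge c_0\log\alpha(G)$. Let $N$ be a minimal characteristic subgroup, with simple factors $T_j\cong T$, and let $X/N$ and $\bar x$ be the data for $G/N$. We need lifts $A$ and $x$ such that $(AA^x)^m$ is a union of cosets of $N$, and $\sigma_V(A,A^x)\ge\eps$ whenever $V^N=0$. As before, the second condition follows if the first holds with a bounded exponent.

If $N$ is abelian, take $A=X$ and any lift $x$.

If $T$ is of Lie type, let $Q$ be the direct product of Borel subgroups of the $T_j$, and take $A$ as in Lemma \ref{l:lift}. As $x$ runs through the lifts of $\bar x$, the group $Q^x$ runs through all such products. So we can make $Q\cap T_j$ and $Q^x\cap T_j$ opposite for every $j$. Let $B_1,B_2,B_3$ be Borel subgroups of $T$ with consecutive terms opposite. Then $B_3=B_1^u$ for some $u\in B_2$. Since any two chambers have a common opposite, $B_1B_2B_1=T$, and so $B_1B_2B_3=B_1B_2B_1u=T$. By Lemma \ref{l:cosets}, $AA^xA$ is a union of cosets of $N$. This and the abelian case prove the assertion that $G=AA^xA$.

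If $T=\alt_n$ with $n\ge n_0$, apply Lemma \ref{l:altlift} with $r=3$. Then $H$ is a $2$-group, so $A$ is solvable. Every coset of $N$ contains an element $x$ as in part (2) of that lemma.

In the remaining cases $|T|$ is bounded. Let $Q$ be a Sylow $2$-subgroup of $N$ and take $A$ as in Lemma \ref{l:lift}. By \cite[Cor.~2]{BuG} we can choose the lift $x$ so that $Q\cap T_j$ and $Q^x\cap T_j$ generate $T_j$ for all $j$. Lemmas \ref{l:small} and \ref{l:cosets} finish the proof.

\section{Invariable generation} \label{s:main3}

Theorem \ref{t:main3} reduces to the following statement.

\begin{prop} \label{p:inv}
There is an absolute constant $\eps>0$ such that every nonabelian finite simple group $T$ has intravariant solvable subgroups $D$ and $E$ for which $(D,E^g)$ is an $\eps$-pair for all $g\in T$.
\end{prop}

To see this, let $N$ be a minimal characteristic subgroup of $G$, and assume the theorem for $G/N$. If $N$ is abelian, let $A$ and $B$ be the full preimages of the two subgroups of $G/N$. If $N=T^{\times k}$ is nonabelian, use Lemma \ref{l:lift} to choose lifts $A\ge D^{\times k}$ and $B\ge E^{\times k}$. For any $g\in G$, the group $B^g$ then contains an $N$-conjugate of $E^{\times k}$, since this subgroup is intravariant in $N$. In both cases $\sigma_V(A,B^g)\ge\eps$ whenever $V^N=0$, by Lemma \ref{l:angle}(4). The other irreducible representations factor through $G/N$.

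\begin{proof}[Proof of Proposition \ref{p:inv}]
In each case we specify $D$ and $E$ only up to conjugacy, and we make no assumption about their relative position. For any finite collection of groups $T$, it suffices to show that $D$ and $E$ always generate. \\

\noindent Step 1. Sporadic groups. \\

Let $D$ be a Sylow $2$-subgroup and $E$ a Sylow $q$-subgroup. Here $q$ is the largest prime divisor of $|T|$, except that $q=5,13,17,19$ for $McL$, $Co_1$, $Fi_{23}$, $Th$ respectively. The lists of maximal subgroups \cite{At,Wil} show that no maximal subgroup has index prime to $2q$. (Compare \cite{DL}.) \\

\noindent Step 2. Groups of Lie type in characteristic $p$. \\

Let $D=U$ be a Sylow $p$-subgroup. There is a prime $q$ such that a Sylow $q$-subgroup $E$ lies in no proper parabolic subgroup. In general a Zsigmondy prime has this property, as in \cite{GSW}. For $\PSL_2(p)$ with $p$ a Mersenne prime, take $q=2$. For $\PSL_6(2)$, $\PSU_4(2)$, $\Sp_6(2)$ and $\Omega_8^+(2)$, a comparison of orders shows that $q=3$ works.

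Suppose first that the rank is bounded. Since $E$ lies in no proper parabolic subgroup, for each $s\in S$ it meets some cell $BvB$ with $v\ge s$. By \eqref{e:bruhat}, some short element $g$ makes $U^g$ opposite $U$. Then $T=(UU^g)^2$ consists of short elements, and Lemma \ref{l:angle}(2) applies.

Now let $T$ be classical of large rank. Let $\beta$ and $\Pi$ be the unique point and hyperplane of the natural module fixed by $U$. Let $\mathcal{P}$ be the $T$-orbit of $\beta$, which consists of all points, or of all singular points if there is a form. Then $U$ is transitive on the members of $\mathcal{P}$ outside $\Pi$.

Some $g\in E$ satisfies $\beta^g\not\le\Pi$. Otherwise the $E$-orbit of $\beta$ would span a proper subspace, which is totally singular if there is a form, and $E$ would lie in a proper parabolic subgroup. The hyperplanes $\Pi^{g^{-1}u}$, for $u\in U$, intersect in a $U$-invariant subspace that does not contain $\beta$. This subspace is therefore zero. So each member of $\mathcal{P}$ lies outside some $\Pi^{g^{-1}u}$, and thus has the form $\beta^{gu'g^{-1}u}$ with $u,u'\in U$.

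Let $T_\beta$ be the stabilizer of $\beta$. We have shown that every element of $T$ is an element of $T_\beta$ times a short element. Take $1\ne y\in O_p(T_\beta)$. As $O_p(T_\beta)\le U$, all conjugates of $y$ in $T$ are short. By Gluck's theorem \cite{Gl}, $|\chi(y)|\le\frac{19}{20}\chi(1)$ for each nontrivial irreducible character $\chi$ of $T$. The average of the class of $y$ acts as the scalar $\chi(y)/\chi(1)$. So each unit vector is moved by at least $1/20$ by some conjugate of $y$, and Lemma \ref{l:angle}(1) gives the result. \\

\noindent Step 3. Alternating groups. \\

The groups $\alt_5$ and $\alt_6$ are of Lie type. For $\alt_7$ take Sylow subgroups for $5$ and $7$. So let $n\ge8$. If a subgroup of $\sym_n$ contains an odd permutation, then its even part is intravariant in $\alt_n$. For $l\ge3$, put $\Gamma_l=\AGL_1(q)\wr C_{l/q}$, where $q$ is a prime dividing $l$. This is a transitive solvable subgroup of $\sym_l$, and it contains an odd permutation with a fixed point.

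For bounded $n$, let $D$ be the even part of $\Gamma_n$ and let $E$ be generated by a $p$-cycle, where $p$ is a prime with $n/2<p<n-2$. Then $\langle D,E\rangle$ is transitive, hence primitive, and it is $\alt_n$ by Jordan's theorem.

For large $n$, put $l=\lfloor n/4\rfloor$ and choose a prime $p$ with $0.9n\le p\le n-10$. Let $D$ and $E$ be the even parts of $\sym_4\wr C_l$ and $\AGL_1(p)\times\Gamma_{n-p}$. Then $D$ has an orbit of length $4l\ge n-3$. The group $E$ is $2$-transitive on an orbit $O$ of length $p$, and transitive on the other points. Let $\mathcal{M}$ be a set of $2l$ disjoint transpositions in the base group of $\sym_4\wr C_l$. At least $n/3$ of them are supported in $O$.

Choose $b_1,b_2\in E$ and $a\in D$ uniformly and independently, and put $w=b_1ab_2$. Fix a pair of points. With probability at least $0.4$, the element $b_1$ moves both into the long orbit of $D$. Then $a$ moves both into $O$ with probability at least $0.7$, after which $b_2$ sends them to a uniformly distributed pair in $O$. Hence
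\begin{equation} \label{e:design}
\operatorname{Prob}(\tau^w\in\mathcal{M})\ge\frac{1}{6n}\qquad\text{for every transposition }\tau .
\end{equation}

The same argument shows that any pair of points is carried to any other by a short element. As $D$ contains a $3$-cycle, any two points lie in the support of a short $3$-cycle. Two $3$-cycles with intersecting supports generate the alternating group on the union of these supports. So every $3$-cycle is short, and hence so is every product of two transpositions.

Let $V$ be the irreducible representation of $\sym_n$ belonging to a partition $\mu\ne(n),(1^n)$. It suffices to bound $\sigma=\sigma_V(D,E)$ from below, and we may assume that $\sigma<1$. Let $\eta$ be the character ratio of a transposition. Tensoring with the sign character if necessary, we may assume that $\eta\ge0$. Put $j=n-\mu_1\ge1$. The content formula for $\eta$ gives $\eta\le(\mu_1-1)/(n-1)$, that is,
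\[
1-\eta\ge j/(n-1).
\]

Take $v\in V^E$ as in Lemma \ref{l:angle}(1). There is an absolute constant $C$ such that $\|\tau v-\tau'v\|\le C\sigma$ for all transpositions $\tau,\tau'$, and such that $w^{-1}v$ is always within $C\sigma$ of $V^D$. Averaging over $\tau'$ gives $\|\tau v-\eta v\|\le C\sigma$, so $1-\eta\le C\sigma$. Thus either $\sigma\ge1/(3C)$, and we are done, or $j\le n/3<|\mathcal{M}|$.

In the latter case, consider the positive semidefinite operator $F=\sum_{\tau\in\mathcal{M}}(1-\tau)/2$. The representation $V$ occurs in the permutation module on $j$-tuples, and a $j$-tuple is moved by at most $j$ members of $\mathcal{M}$. So a character of $\langle\mathcal{M}\rangle$ that occurs in $V$ is nontrivial on at most $j$ members of $\mathcal{M}$. In particular $\|F\|\le j$, and the sign character of $\langle\mathcal{M}\rangle$ does not occur in $V$. Since $D$ contains the even part of $\langle\mathcal{M}\rangle$, it follows that $F$ vanishes on $V^D$. Therefore
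\[
\langle wFw^{-1}v,v\rangle\le jC^2\sigma^2
\]
for every $w$. On the other hand, \eqref{e:design} shows that the expected value of the left side is at least
\[
\frac{1}{6n}\binom n2\frac{1-\eta}{2}\ge\frac{j}{24}.
\]
Hence $\sigma\ge1/(5C)$, and the proof is complete.
\end{proof}

\section{Profinite groups} \label{s:pro}

It remains to prove Corollary \ref{c:pro}. For each open normal subgroup $N$ of $G$, consider the set of $\eps$-pairs $(P,R)$ in $G/N$ in which $P$ is a $\pi$-group and $R$ is a $\pi'$-group. If $\alpha(G)$ is finite, require also that $G/N=(PR)^m$, where $m=\lceil c\lambda_\pi(G)\rceil$.

These sets are finite, and they are nonempty by Theorem \ref{t:main1}. They form an inverse system under the quotient maps. A point of the inverse limit gives closed subgroups $P$ and $R$ as in the first assertion. If $\alpha(G)$ is finite, then $(PR)^m$ is compact and dense, so it equals $G$. Thus (1) implies (2). In the same way Theorem \ref{t:main2} shows that (1) implies (3), and (3) clearly implies (4).

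Conversely, suppose that closed subgroups $A_1,\dots,A_l$ generate $G$ abstractly. Then $G$ is the union of the compact sets $(A_1\cdots A_l)^m$. By Baire's theorem one of them has nonempty interior, so finitely many of its translates cover $G$. Hence $G=(A_1\cdots A_l)^m$ for some $m$. Applying Lemma \ref{l:lower} to the finite quotients of $G$, we see that each of (2) and (4) implies (1).

\end{document}
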